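\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\s}{\mathfrak{S}_n}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}

\title{A product of invariant random permutations is close to uniform unless short cycles survive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a product of independent conjugation invariant permutations to have asymptotically the same small cycles as a uniform permutation. The number of factors is arbitrary and may depend on the size. For products of conjugacy classes, we also find the exact condition under which the whole permutation is close in total variation to uniform, given its sign. The main tool is a character bound whose exponent is optimal for every permutation. This proves conjectures of Teyssier and Th\'evenin, of Olesker-Taylor, Teyssier and Th\'evenin, and of Teyssier.
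\end{abstract}

\section{Introduction and main results}

Throughout, $\s$ is the symmetric group on $n$ letters, $\#_k\sigma$ counts the cycles of length $k$ in $\sigma$, and $\xi=(\xi_k)_{k\ge1}$ is a sequence of independent variables, $\xi_k$ having the Poisson law $\Poi(1/k)$. Our benchmark is the uniform case.

\begin{theorem}[\citealp{AT}]\label{thm:AT}
If $\pi_n$ is uniform on $\s$ and $k=o(n)$, the total variation distance between the laws of $(\#_1\pi_n,\dots,\#_k\pi_n)$ and $(\xi_1,\dots,\xi_k)$ tends to $0$.
\end{theorem}

We ask which products of random permutations share the property
\begin{equation}\tag{P}\label{P}
(\#_1\pi_n,\dots,\#_k\pi_n)\xrightarrow[n\to\infty]{d}(\xi_1,\dots,\xi_k)\qquad\text{for every fixed }k .
\end{equation}
Let $m=m(n)\ge2$, let $\sigma_n^1,\dots,\sigma_n^m$ be random elements of $\s$, and let $\pi_n=\sigma_n^1\cdots\sigma_n^m$. Our standing assumptions are:
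\begin{itemize}
\item[-] ($H_1$) the factors $\sigma_n^1,\dots,\sigma_n^m$ are independent;
\item[-] ($H_2$) the law of each factor is invariant under conjugation.
\end{itemize}
We speak of the \emph{class case} when each factor is uniform on a conjugacy class.

\citet{KM} proved \eqref{P} for fixed $m$ when two of the factors satisfy $\#_1/\sqrt n\to0$ in every $L^p$ and $\E(\#_2)=o(n)$. In \citep{KM2} they treat general words, and also allow convergence in probability in the hypotheses. Related conditions appear in the work of \citet{BCP} on random surfaces. These conditions are sufficient but not necessary.

To state the exact condition, list the factors as $\sigma_n^{(1)},\dots,\sigma_n^{(m)}$ by increasing number of fixed points, breaking ties by the index, and set
\[
\alpha_n=\prod_{\ell\ge2}\frac{\#_1\sigma_n^{(\ell)}}{n},\qquad
x_{n,k}=\alpha_n^k\,\#_k\sigma_n^{(1)},\qquad
\beta_n=\frac{\#_2\sigma_n^{(1)}\,\#_2\sigma_n^{(2)}}{n^2}\prod_{\ell\ge3}\Big(\frac{\#_1\sigma_n^{(\ell)}}{n}\Big)^2 .
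\]
Roughly, $x_{n,k}$ is the mean number of $k$-cycles of the first factor that the others leave untouched, and $\beta_n$ accounts for transpositions that cancel between the first two factors. Consider the condition
\begin{equation}\tag{C}\label{C}
\alpha_n\to0,\qquad \beta_n\to0,\qquad x_{n,k}\to0\ \text{ for every fixed }k,\qquad\text{in probability.}
\end{equation}

\begin{theorem}\label{thm:small}
Under $H_1$ and $H_2$, the product $\pi_n$ satisfies \eqref{P} if and only if every subsequence has a further subsequence along which one of the following holds:
\begin{itemize}
\item[-] condition \eqref{C};
\item[-] for some deterministic indices $\ell(n)$, the factor $\sigma_n^{\ell(n)}$ itself satisfies \eqref{P}.
\end{itemize}
In the class case, and also whenever $\alpha_n\to0$ in probability, \eqref{P} is equivalent to \eqref{C}.
\end{theorem}

A slightly stronger condition controls the whole permutation. Let $D_n$ be the total variation distance between the law of $\pi_n$ and the law that has the same distribution of the sign and is uniform given the sign. Set
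\[
S_n=\sum_{k\ge1}\min\big(x_{n,k},\,k\,x_{n,k}^2\big).
\]

\begin{theorem}\label{thm:tv}
Assume $H_1$ and $H_2$.
\begin{itemize}
\item[(i)] If $\alpha_n+\beta_n+S_n\to0$ in probability, then $D_n\to0$.
\item[(ii)] In the class case, $D_n\to0$ if and only if $\alpha_n+\beta_n+S_n\to0$.
\item[(iii)] In the class case, if $\alpha_n\to0$ and $\#_1\sigma_n^{(2)}/\sqrt n\to\infty$, then
\[
D_n=\dtv\Big(\bigotimes_{k\ge1}\Poi\big(\tfrac1k+x_{n,k}\big),\ \bigotimes_{k\ge1}\Poi\big(\tfrac1k\big)\Big)+o(1).
\]
\end{itemize}
\end{theorem}

The hypotheses of \citet{KM} imply that of (i), because $S_n\le x_{n,1}+n\alpha_n^2$. Under their hypotheses the product therefore inherits every limit law common to uniform even and uniform odd permutations, including those for long cycles. When all factors lie in one class, we obtain the following.

\begin{corollary}\label{cor:walk}
Let the $m=m(n)$ factors be independent and uniform on one conjugacy class, with $f_n$ fixed points and $h_n$ cycles of length $2$.
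\begin{itemize}
\item[(i)] If $m=2$, then $D_n\to0$ if and only if $f_n=o(\sqrt n)$ and $h_n=o(n)$.
\item[(ii)] If $m\ge3$, then, with no assumption on the class,
\[
D_n=\dtv\big(\Poi(1+n(f_n/n)^m),\,\Poi(1)\big)+o(1).
\]
\end{itemize}
\end{corollary}

Part (i) was conjectured by \citet[Section 1.3]{TT}. They proved it for classes without fixed points and for classes with $o(\sqrt n)$ cycles. They also treated the product of a fixed-point-free class with a fixed-point-free involution, extending \citet{CP}. Part (ii) gives the cutoff and its profile for the random walk driven by a class. Cutoff is due to \citet{DS} for transpositions and to \citet{BS} for supports of size $o(n)$. The profile is due to \citet{T20} for transpositions and to \citet{NO} for cycles of length $o(n)$. For $f_n$ of order $n$, cutoff and profile were obtained by \citet{OTT} and \citet{T26}; one version of the former paper reaches $f_n\ge n/(\log n)^{1/4}$.

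All these results rest on a character bound. Put
\[
G(\sigma)=\max\Big(1,\ \max_{k\ge2}(\#_k\sigma)^{1/k}\Big),\qquad M(\sigma)=\max\big(\#_1\sigma,\,G(\sigma)\big).
\]

\begin{theorem}\label{thm:char}
There is an absolute constant $C$ such that, for every $n\ge2$, every $\sigma\in\s$ and every irreducible character $\chi$ of $\s$,
\[
|\chi(\sigma)|\le\chi(1)^{\log R(\sigma)/\log n},\qquad\text{where}\quad R(\sigma)=\max\big(\#_1\sigma,\ C\,G(\sigma)\big).
\]
\end{theorem}

The quantities $G$ and $M$ were introduced by \citet[Section 2]{T26}. He obtained the exponent $\log M(\sigma)/\log n$ for diagrams with boundedly many boxes outside the first row. He conjectured that it is valid for all diagrams, with an error too small to affect mixing times, and Theorem~\ref{thm:char} confirms this. When $\#_1\sigma\ge C\sqrt n$ there is no error term at all. This was proved for $\#_1\sigma$ of order $n$ by \citet[Section 1.1]{OTT}, who conjectured it for $\#_1\sigma/\sqrt n\to\infty$. For comparison, consider an involution with about $\sqrt n$ fixed points. The bound of \citet{LS}, sharpened by \citet{TT}, has exponent $3/4+o(1)$, and ours has exponent $1/2+o(1)$. Optimality is discussed in Section~\ref{sec:disc}.

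\section{Proof of results}

We start with some conventions and reductions. The integer $n$ is always large and is usually dropped from the notation. We write $\sigma_\ell$ for the factors, $f_\ell=\#_1\sigma_\ell$, and $(x)_j=x(x-1)\cdots(x-j+1)$. Invariant laws commute under convolution, so the order of the factors is irrelevant. In the class case we number them so that $\sigma_\ell=\sigma^{(\ell)}$.

Let $\F$ be the $\sigma$-algebra generated by the cycle types of the factors. Given $\F$, we are in the class case. An implication proved for all deterministic sequences of classes remains true for random ones, with ``bounded'' replaced by ``tight'' and limits taken in probability. Indeed, suppose that its conclusion fails with probability at least $\eps$ along a subsequence. Outside events of total probability less than $\eps$, the hypotheses hold with deterministic bounds. Choosing one remaining bad outcome for each $n$ gives a deterministic counterexample.

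Theorem~\ref{thm:AT} also holds for a uniform permutation of prescribed sign. To see this, multiply a uniform permutation by an independent uniform transposition $(i\ j)$, which changes the sign. The vector $(\#_1,\dots,\#_k)$ changes only if $i$ or $j$ lies on a cycle of length at most $k$, or if $i$ and $j$ are within distance $k$ along a cycle. This has probability $O(k/n)$.

For a partition $\lambda\vdash n$, with conjugate $\lambda'$, character $\chi^\lambda$ and dimension $d_\lambda$, we set
\[
\varphi_\lambda=\frac{\chi^\lambda}{d_\lambda},\qquad L=\frac{\log d_\lambda}{\log n},\qquad t=t(\lambda)=n-\max(\lambda_1,\lambda_1'),\qquad \tau=\frac{\log t}{\log n}\quad(t\ge1).
\]
We call $t$ the level. Theorem~\ref{thm:char} reads $|\chi^\lambda(\sigma)|\le R(\sigma)^L$, and is trivial for $t=0$. Since $\chi^{\lambda'}=\mathrm{sgn}\cdot\chi^\lambda$, we assume $\lambda_1\ge\lambda_1'$ when estimating characters. For a single permutation $\sigma$ we write $f=\#_1\sigma$, $s=n-f$ and $G=G(\sigma)\le\sqrt n$. The number of partitions of $t$ is $p(t)\le e^{3\sqrt t}$.

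\subsection{Preliminary results}

Define Charlier polynomials by
\begin{equation}\label{eq:charlier}
\sum_{j\ge0}P_{k,j}(X)\frac{u^j}{j!}=e^{-u}(1+ku)^X .
\end{equation}
Then $P_{k,j}$ has leading term $(kX)^j$, and $|P_{k,j}(X)|\le(1+kX)^j$ for integers $X\ge0$. For a partition $\nu$ with $j_k$ parts equal to $k$, and for a partition $\mu$, let
\[
Q_\nu=\prod_kP_{k,j_k}(X_k),\qquad Z_\nu=\prod_kk^{j_k}j_k!,\qquad q_\mu=\sum_{\nu\vdash|\mu|}\frac{\chi^\mu(\nu)}{Z_\nu}\,Q_\nu .
\]
We evaluate these at a permutation by taking $X_k=\#_k\sigma$. The $q_\mu$ are the classical character polynomials (\citealp[I.7, Example 14]{Mac}; \citealp{GG}): if $n\ge|\mu|+\mu_1$ and $\mu[n]=(n-|\mu|,\mu_1,\mu_2,\dots)$, then
\[
\chi^{\mu[n]}(\sigma)=q_\mu(\sigma).
\]
By \eqref{eq:charlier}, $\E(Q_\nu(\xi)Q_{\tilde\nu}(\xi))=Z_\nu\mathbf 1_{\nu=\tilde\nu}$. So the $q_\mu$ form a basis of the polynomials, orthonormal for the law of $\xi$. In particular, a random sequence $X$ has the moments of $\xi$, hence its law, if and only if $\E q_\mu(X)=0$ for all $\mu\ne\emptyset$.

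Give $X_k$ degree $k$. For $\mu\vdash t$, the polynomial $q_\mu$ has degree $t$, and the coefficient of $X_1^t$ is $d_\mu/t!$. Hence, for fixed $t\ge1$ and uniformly in $\sigma$,
\begin{equation}\label{eq:fixedlevel}
\varphi_{\mu[n]}(\sigma)=(f/n)^t+O_t\big(G(f+G)^{t-1}n^{-t}\big).
\end{equation}

For general $\lambda$, let $a_i=\lambda_i-i$ and $b_i=\lambda'_i-i$, $1\le i\le r$, be the Frobenius coordinates. Set
\[
z_i=a_i+1,\qquad z_{r+i}=b_i,\qquad y_i=a_i+b_i+1,\qquad \Lambda=\sum_{i\le 2r:\ z_i>0}z_i\,\frac{\log(n/z_i)}{\log n}.
\]
The $z_i$ sum to $n$, and so do the diagonal hook lengths $y_i$. Moreover $z_1=n-t$, and $z_i\le\min(t,n/2)$ for $i\ge2$. The number $n^\Lambda$ is a variant of the virtual degree of \citet{LS}, and the lower bound on $L$ below is a variant of the main estimate of \citet{TT}. We include a short proof.

\begin{lemma}\label{lem:entropy}
For $n$ large and $t\ge1$, we have $\Lambda\ge\frac34t^{3/4}$ and
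\[
\Big(1-\frac{24}{\log n}\Big)\Lambda\le L\le t\Big(1-\frac\tau4\Big).
\]
\end{lemma}

\begin{proof}
We have $\Lambda\ge t\log(\max(n/t,2))/\log n$. This is at least $3t/4$ if $t\le n^{1/4}$, and at least $t^{3/4}$ otherwise. The upper bound on $L$ follows from $d_\lambda\le\binom nt\sqrt{t!}$ and $t!\ge t^{t/2}$.

Let $\Sigma=\sum_{i\ge2}\min(z_i,\sqrt n)\ge1$. For $1\le z\le n/2$ we have $z\log(n/z)/\log n\ge\frac12\min(z,\sqrt n)$. This is clear for $z\le\sqrt n$, and follows by concavity on $[\sqrt n,n/2]$. Thus $\Sigma\le2\Lambda$.

Let $N=n!/\prod_iz_i!$. The sequence $\psi(z)=\log z!-z\log z+z$ is increasing, with $\psi(0)=0$ and $\psi(z)\le1+\frac12\log z\le\sqrt z$ for $z\ge1$. Therefore
\[
\Lambda\log n-\log N=\sum_i\psi(z_i)-\psi(n)\le\sum_{i\ge2}\sqrt{z_i}\le\Sigma .
\]
The dimension formula in Frobenius coordinates is
\[
d_\lambda=\frac{n!}{\prod_ia_i!\,b_i!}\cdot\frac{\prod_{i<j}(a_i-a_j)(b_i-b_j)}{\prod_{i,j}(a_i+b_j+1)},
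\]
and it can be rewritten as
\[
\frac N{d_\lambda}=\prod_j\frac{y_j}{a_j+1}\ \prod_{i<j}\Big(1+\frac{y_j}{a_i-a_j}\Big)\Big(1+\frac{y_j}{b_i-b_j}\Big).
\]
Here $y_1\le2(a_1+1)$, and both $a_i-a_j$ and $b_i-b_j$ are at least $j-i$. Using $\log(1+x)\le\sqrt x$, we get
\[
\log(N/d_\lambda)\le\log2+5\sum_{j=2}^r\sqrt{(j-1)y_j}.
\]
Since $jy_j\le n$, the $j$-th term of the sum is at most $(j-1)+\min(y_j,\sqrt n)$. Also
\[
\sum_{j=2}^r(j-1)=\sum_{j=2}^r(r-j+1)\le\sum_{j=2}^r\min(y_j,\sqrt n)\le\Sigma .
\]
So $\log(N/d_\lambda)\le11\Sigma$, and $\Lambda\log n-\log d_\lambda\le12\Sigma\le24\Lambda$.
\end{proof}

In particular $2L\ge t^{3/4}$. At most $2p(t)$ diagrams have level $t$, so for $0\le\eps<1$,
\begin{equation}\label{eq:zeta}
\sum_{\lambda:\ t(\lambda)\ge1}\eps^{2L}\le2\sum_{t\ge1}e^{3\sqrt t}\,\eps^{t^{3/4}}\xrightarrow[\eps\to0]{}0 .
\end{equation}

As in \citet{LS}, we bound a character by counting rim hook tableaux in Frobenius coordinates. We do so with free weights, which allows all cycle lengths to be treated at once.

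\begin{lemma}\label{lem:MN}
For all $w_1,\dots,w_{2r}\ge0$, with $0^0=1$,
\[
|\chi^\lambda(\sigma)|\prod_iw_i^{z_i}\le\prod_{k\ge1}\Big(\sum_iw_i^k\Big)^{\#_k\sigma}.
\]
\end{lemma}

\begin{proof}
We prove this for all diagrams of all sizes, by induction on the number of cycles and the Murnaghan--Nakayama rule. Call $z_1,\dots,z_r$ the row coordinates and the others the column coordinates. The values are distinct within each family. Up to reordering each family, the removal of a rim hook of length $k$ is a move of one of two kinds:
\begin{itemize}
\item[-] one coordinate $z_i$ is lowered by $k$, and we give the move the weight $w_i^k$;
\item[-] a row coordinate $z_i$ and a column coordinate $z_j$ with $z_i+z_j=k$ are deleted, and we give the move the weight $w_i^{z_i}w_j^{z_j}\le w_i^k+w_j^k$.
\end{itemize}
A row coordinate can be lowered only if it exceeds $k$, and deleted only if it is at most $k$. A column coordinate can be lowered only if it is at least $k$, and deleted only if it is less than $k$. The partner in a deletion is unique. Hence each coordinate takes part in at most one possible move, and the total weight of the moves is at most $\sum_iw_i^k$.

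Let each surviving coordinate keep its weight. Then $\prod_iw_i^{z_i}$ is the weight of the move times the corresponding product for the smaller diagram, and the induction hypothesis concludes.
\end{proof}

\begin{proposition}\label{prop:rough}
There is an absolute constant $C_0\ge2$ such that, for $n$ large and $t\ge1$,
\[
|\chi^\lambda(\sigma)|\le\Big(C_0\max\big(G,\ f\,(f/n)^{\tau/4}\big)\Big)^L .
\]
\end{proposition}

\begin{proof}
Let $B=\max(2G,f(f/n)^{\tau/4})$ and $\theta=\log B/\log n\in(0,1]$. Take $w_i=(z_i/n)^\theta$, so that $\prod_iw_i^{z_i}=B^{-\Lambda}$. Lemma~\ref{lem:MN} gives
\begin{equation}\label{eq:log}
\log|\chi^\lambda(\sigma)|\le\Lambda\log B+\sum_k\#_k\sigma\,\Big(\sum_iw_i^k-1\Big).
\end{equation}
The terms with $k\theta\ge1$ are nonpositive. If $u=k\theta<1$, then
\[
\sum_iw_i^k-1=B^{-k}\sum_{i:\ z_i>0}z_i\big(z_i^{u-1}-n^{u-1}\big).
\]
Since $z^{u-1}$ is a convex function of $\log z$, we have for $1\le A<n$
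\begin{equation}\label{eq:convex}
z^{u-1}-n^{u-1}\le A^{u-1}\,\frac{\log(n/z)}{\log(n/A)}\qquad(A\le z\le n).
\end{equation}
Taking $A=1$ shows that the terms $k\ge2$ in \eqref{eq:log} add up to at most $\sum_{k\ge2}(G/B)^k\Lambda\le\Lambda$.

For $k=1$ we may assume $f\ge1$, and we take $A=t^{1/4}\le n^{1/4}$. The coordinates are distinct within each family, so those smaller than $A$ have sum at most $2A^2$. By Lemma~\ref{lem:entropy}, $2A^2\le\frac83\Lambda/A\le\frac83A^{\theta-1}\Lambda$. We apply \eqref{eq:convex} to the other coordinates. The term $k=1$ is then at most
\[
\Big(\frac83+\frac43\Big)\frac fB\,A^{\theta-1}\Lambda=4\Lambda\,\frac fB\Big(\frac Bn\Big)^{\tau/4}\le4\Lambda .
\]
For the last inequality, note that $(f/B)(B/n)^{\tau/4}$ decreases in $B$, and equals $(B/f)^{\tau/4}\le1$ at $B=f(f/n)^{\tau/4}$.

Thus $|\chi^\lambda(\sigma)|\le(e^5B)^\Lambda$. Since $B\le n$ and $\Lambda\le(1+48/\log n)L\le2L$, this is at most $(e^{58}B)^L$.
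\end{proof}

When there are many factors, we cannot afford to lose a constant $C_0$ for each of them. The next two lemmas remove this loss for permutations with many fixed points. For bounded $t$, the estimate \eqref{eq:twosided} is contained in \citet[Section 2.1]{T26}.

\begin{lemma}\label{lem:young}
Let $\lambda_1=n-t$. If $1\le t\le f/2$, then
\begin{equation}\label{eq:young}
|\varphi_\lambda(\sigma)|\le(f/n)^{\,t\,(1-6tn/f^2)} .
\end{equation}
Moreover, uniformly for $f\ge n^{0.9}$ and $t\le n^{0.1}$,
\begin{equation}\label{eq:twosided}
\varphi_\lambda(\sigma)=(f/n)^{\,t+O(n^{-0.6})}.
\end{equation}
\end{lemma}

\begin{proof}
Label the boxes of $\lambda$ by $1,\dots,n$ uniformly at random, so that $\sigma$ permutes the boxes. Let $V=\mathrm{sgn}(\mathsf c)$ if $\sigma=\mathsf c\mathsf r$, where $\mathsf r$ preserves each row and $\mathsf c$ preserves each column. Let $V=0$ if there is no such factorization. The Young symmetrizer multiplied by $d_\lambda/n!$ is a primitive idempotent of type $\lambda$, whence $\varphi_\lambda(\sigma)=\E V$. This classical formula is also a starting point of \citet{FS}.

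Let $J$ be the random set of non-fixed points of $\sigma$ that lie outside the first row. If $J=\emptyset$ then $V=1$, and this has probability
\[
P_0=\frac{(n-t)_s}{(n)_s}=\frac{(f)_t}{(n)_t}=\Big(\frac fn\Big)^t\prod_{i=0}^{t-1}\Big(1-\frac{is}{f(n-i)}\Big).
\]
If $V\ne0$, then $\sigma$ maps every box outside the first row into the first $\lambda_2$ columns. So $\sigma(J)\setminus J$ lies in the first $\lambda_2\le t$ boxes of the first row. Fix a set $I$ of non-fixed points, and let $j=|I|$, $j'=|\sigma(I)\setminus I|$ and $u=t/(f-t)$. Then
\[
\p(J=I,\ V\neq0)\le\frac{(t)_j(\lambda_2)_{j'}(n-t-j')_{s-j-j'}}{(n)_s}
=P_0\,\frac{(t)_j}{(f-t+j)_j}\,\frac{(\lambda_2)_{j'}}{(n-t)_{j'}}\le P_0\,u^{|I\cup\sigma(I)|}.
\]
The sum of $u^{|I\cup\sigma(I)|}$ over all $I$ factorizes over the cycles of length $k\ge2$. Each contributes $\mathrm{tr}(H^k)$, where $H=\big(\begin{smallmatrix}1&u\\u&u\end{smallmatrix}\big)$. As $H$ is symmetric, $\mathrm{tr}(H^k)\le(\mathrm{tr}\,H^2)^{k/2}=(1+3u^2)^{k/2}$. Since $u\le2t/f$, we obtain
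\[
|\varphi_\lambda(\sigma)-P_0|\le P_0\big(e^{6t^2s/f^2}-1\big).
\]
Both assertions follow from this, the formula for $P_0$, and $s\le n\log(n/f)$.
\end{proof}

For large $t$ we combine the branching rule with Naruse's formula, as in \citet{OTT}, and we group diagonal hooks as in \citet{T25}.

\begin{lemma}\label{lem:macro}
For all $\delta,c\in(0,1)$ there is $\kappa>0$ such that, for $n$ large, $f\ge\delta n$ and $t\ge cn$,
\[
|\varphi_\lambda(\sigma)|\le(f/n)^{(1+\kappa)L}.
\]
\end{lemma}

\begin{proof}
It suffices to show that every sequence of such pairs $(\lambda,\sigma)$, with $n\to\infty$ and $\sigma\neq\mathrm{id}$, has a subsequence along which the bound holds for some $\kappa>0$. We may assume that $\lambda_i/n$ and $\lambda_i'/n$ converge for each $i$. Let $\omega_1\ge\omega_2\ge\cdots$ be the merged list of the nonzero limits, completed by zeros if it is finite, and let $\gamma=1-\sum_j\omega_j\ge0$. Then $\omega_1\le\min(1-c,1-\gamma)$.

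If $b$ boxes lie outside the first $K$ rows and columns, then $d_\lambda\le(2K+1)^n\sqrt{b!}$. Letting $n$ and then $K$ tend to infinity gives $L\le(\gamma/2+o(1))n$. It is therefore enough to find $\gamma'>\gamma$ such that
\begin{equation}\label{eq:goal}
|\varphi_\lambda(\sigma)|\le(f/n)^{(\gamma'/2-o(1))n}.
\end{equation}
Let $\Phi(v)=\min(\omega_1(1-v),(1-\gamma-v)_+)$. For $0\le v<1$ we have $\Phi(v)/(1-v)<e^{-\gamma/(1-v)}$; use the first term of the minimum if $\gamma=0$ and the second otherwise. By compactness we can fix $\eps>0$ and $\gamma'>\gamma$ with
\begin{equation}\label{eq:Phi}
\frac{\Phi(v)+\eps}{1-v}\le e^{-\gamma'/(1-v)}\qquad(0\le v\le1-\delta).
\end{equation}

\emph{Bounded support.} If $s$ is bounded, we may assume that the nontrivial cycles of $\sigma$ have fixed lengths. By \citet{VK}, $\varphi_\lambda(\sigma)$ then converges to a product with one factor of the form $\sum_j\pm\omega_j^k$ for each cycle of length $k\ge2$. This factor has modulus at most $\omega_1^{k-1}\le\omega_1^{k/2}$. By \eqref{eq:Phi} at $v=0$, we have $\omega_1^{s/2}<e^{-\gamma's/2}=\lim(f/n)^{\gamma'n/2}$, and \eqref{eq:goal} follows. From now on $s\to\infty$.

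\emph{Hook lengths.} Let $h_1\ge\dots\ge h_n$ be the hook lengths of $\lambda$. We claim that there is a constant $i_0$ such that
\begin{equation}\label{eq:hooks}
h_i\le n\big(\Phi(i/n)+\eps\big)\qquad(i_0\le i\le n).
\end{equation}
Otherwise, along a subsequence, $i\to\infty$, $i/n\to v$ and $h_i/n\to x>\Phi(v)$. Fix $y\in(\Phi(v),x)$. Only boundedly many boxes have both arm and leg longer than $(x-y)n/2$. So at least $i-O(1)$ boxes have an arm or a leg of length at least $yn$. Counting them in each row and each column gives $y\le\omega_1$ and
\[
v\le\sum_j(\omega_j-y)_+\le(1-\gamma)(1-y/\omega_1).
\]
As $\omega_1\le1-\gamma\le1$, this forces $y\le\Phi(v)$, a contradiction.

\emph{Skew dimensions.} Let $\mu\vdash s$ with $\mu\subset\lambda$, and let $d_{\lambda/\mu}$ be the number of standard tableaux of shape $\lambda/\mu$. Naruse's formula \citep[Theorem 1.2]{MPP} states that
\[
\frac{d_{\lambda/\mu}}{d_\lambda}=\frac1{(n)_s}\sum_E\ \prod_{u\in E}h(u),
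\]
where $h(u)$ is the hook length of $u$ in $\lambda$ and $E$ runs over the excited diagrams. These are the subsets of $\lambda$ obtained by moving each box $u\in\mu$ to $u+(e_u,e_u)$, with integers $e_u\ge0$ that weakly increase along the rows and columns of $\mu$.

Split $\{1,\dots,r\}$ greedily into $O(1/\eps)$ intervals $I$, each of which is a singleton or satisfies $\sum_{i\in I}y_i\le\eps n$. Given $E$, record for each $u\in\mu$ the interval containing the index of the diagonal hook of $\lambda$ in which $u$ lands. This record weakly increases along rows and columns, so it is determined by $O(1/\eps)$ subdiagrams of $\mu$. There are thus $e^{o(s)}$ records.

Fix a record that occurs. The boxes assigned to singletons have determined and distinct positions. For any other box, the hook lengths of its possible positions add up to at most $\eps n$, because a box in the $i$-th diagonal hook has hook length at most $y_i$. By \eqref{eq:hooks} and \eqref{eq:Phi}, uniformly in $\mu$,
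\begin{equation}\label{eq:skew}
\frac{d_{\lambda/\mu}}{d_\lambda}\le e^{o(s)}\prod_{i=1}^s\frac{\max(h_i,\eps n)}{n-i+1}
\le e^{o(s)}\exp\Big(-\sum_{i=1}^s\frac{\gamma'n}{n-i}\Big)\le e^{o(s)}\Big(\frac fn\Big)^{\gamma'n}.
\end{equation}

\emph{Conclusion.} Let $\sigma^*\in\mathfrak S_s$ be $\sigma$ with its fixed points removed. Proposition~\ref{prop:rough} in $\mathfrak S_s$ gives $|\chi^\mu(\sigma^*)|\le d_\mu^{1/2+o(1)}$. By the branching rule and the inequality $d_\mu\le d_\lambda/d_{\lambda/\mu}$,
\[
|\varphi_\lambda(\sigma)|\le\sum_{\mu}|\chi^\mu(\sigma^*)|\frac{d_{\lambda/\mu}}{d_\lambda}\le p(s)\max_\mu\Big(\frac{d_{\lambda/\mu}}{d_\lambda}\Big)^{1/2-o(1)}.
\]
Now \eqref{eq:goal} follows from \eqref{eq:skew} and $s\le n\log(n/f)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:char}}

For $t=1$ and $f\ge1$, subadditivity of $x\mapsto x^{\log f/\log n}$ gives
\begin{equation}\label{eq:levelone}
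|\chi^\lambda(\sigma)|=f-1\le(n-1)^{\log f/\log n}=f^L.
\end{equation}
We first treat permutations with many fixed points, with a gain at high levels that will be needed later.

\begin{proposition}\label{prop:gain}
There is an absolute constant $\kappa>0$ such that the following holds for $n$ large and $f\ge n^{0.9}$. For all $\lambda$ we have $|\varphi_\lambda(\sigma)|\le(f/n)^L$, and if $t\ge n^{0.1}$ then $|\varphi_\lambda(\sigma)|\le(f/n)^{(1+\kappa)L}$.
\end{proposition}

\begin{proof}
Level $1$ is \eqref{eq:levelone}. If $2\le t\le n^{0.1}$, then $6tn/f^2\le6n^{-0.7}\le\tau/4$, and we combine \eqref{eq:young} with $L\le t(1-\tau/4)$.

Now let $t\ge n^{0.1}$, so that $\tau/4\ge1/40$. Put $\delta=C_0^{-80}$ and $c=\delta^2/480$.
\begin{itemize}
\item Case 1: $f\le\delta n$. Since $G\le\sqrt n\le f(f/n)^{1/40}$, Proposition~\ref{prop:rough} gives
\[
|\varphi_\lambda(\sigma)|\le\big(C_0(f/n)^{1+1/40}\big)^L\le(f/n)^{(1+1/80)L}.
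\]
\item Case 2: $f\ge\delta n$ and $t\le cn$. The exponent in \eqref{eq:young} is at least $(1-\frac1{80})t$. This is at least $(1+\frac1{80})L$, because $L\le(1-\frac1{40})t$.
\item Case 3: $f\ge\delta n$ and $t\ge cn$. This is Lemma~\ref{lem:macro}.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
The bound is trivial for $n\le C$, so we may take $n$ large. Let $K\ge C_0$ be a large absolute constant, and let $C\ge C_0K$. If $f\le KG$ we use Proposition~\ref{prop:rough}, and if $f\ge n^{0.9}$ we use Proposition~\ref{prop:gain}.

Suppose that $KG<f<n^{0.9}$. Then $(f/n)^{\tau/4}\le t^{-1/40}$. For $t\ge C_0^{40}$, Proposition~\ref{prop:rough} gives $|\chi^\lambda(\sigma)|\le f^L$. Level $1$ is \eqref{eq:levelone}. For $2\le t<C_0^{40}$, \eqref{eq:fixedlevel} and Lemma~\ref{lem:entropy} give
\[
|\varphi_\lambda(\sigma)|\le\big(1+O(1/K)\big)(f/n)^t,\qquad (f/n)^L\ge t^{t/40}(f/n)^t\ge2^{1/20}(f/n)^t .
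\]
The implied constant is absolute, so it remains to choose $K$ large enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}

By Schur's lemma and Theorem~\ref{thm:char},
\begin{equation}\label{eq:c}
c_\lambda:=\E(\chi^\lambda(\pi)\mid\F)=d_\lambda\prod_\ell\varphi_\lambda(\sigma_\ell),\qquad
|c_\lambda|\le\Delta^L,\quad\text{where }\Delta=n\prod_\ell\frac{R(\sigma_\ell)}n .
\end{equation}
In the class case, put $g_\mu=\alpha^{|\mu|}q_\mu(\sigma_1)$ and $\alpha'=\prod_{\ell\ge3}(f_\ell/n)$. Recall that $f_2$ is the number of fixed points of $\sigma_2$. After passing to a subsequence we are in one of two regimes:
\[
\text{(A)}\quad f_2/\sqrt n\to\infty,\qquad\qquad\text{(B)}\quad f_2=O(\sqrt n).
\]

\begin{lemma}\label{lem:regimes}
Consider the class case.
\begin{itemize}
\item[-] In regime (A), $\Delta=\alpha R(\sigma_1)$. If $\alpha\ge n^{-2}$, then $c_{\mu[n]}=(1+o(1))g_\mu$ for each fixed $\mu$. If in addition $f_2\ge n^{0.9}$, then $c_{\mu[n]}=(1+O(n^{-1/2}))g_\mu$ uniformly for $|\mu|\le n^{0.1}$.
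\item[-] In regime (B), $\Delta=O(x_1+\sqrt{x_1}+\sqrt{x_2}+\sqrt\beta)+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
In regime (A), $R(\sigma_\ell)=f_\ell$ for $\ell\ge2$. We compare $\prod_{\ell\ge2}\varphi_{\mu[n]}(\sigma_\ell)$ with $\alpha^{|\mu|}$ when $\alpha\ge n^{-2}$. By \eqref{eq:twosided}, the factors with $f_\ell\ge n^{0.9}$ together produce a relative error $O(n^{-0.6}\log n)$. There are at most $20$ other factors, and each produces a relative error $o(1)$ by \eqref{eq:fixedlevel}.

In regime (B), we use $\prod_{\ell\ge3}(R(\sigma_\ell)/n)\le\alpha'+C/\sqrt n$, and $R(\sigma_i)\le f_i+C\sqrt{\#_2\sigma_i}+Cn^{1/3}=O(\sqrt n)$ for $i=1,2$. This gives
\[
\Delta\le C^2\,\frac{\alpha'}n\big(f_1+\sqrt{\#_2\sigma_1}\big)\big(f_2+\sqrt{\#_2\sigma_2}\big)+o(1).
\]
Up to the factor $C^2$, three of the four terms are $x_1$, $\sqrt{x_2}$ and $\sqrt\beta$. The fourth is at most $\alpha'f_1/\sqrt n\le\sqrt{x_1}$, because $f_1\le f_2$.
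\end{proof}

\begin{lemma}\label{lem:moments}
In the class case, suppose that $x_k$ is bounded for each fixed $k$.
\begin{itemize}
\item[(a)] For each $\mu$, $c_{\mu[n]}$ is bounded.
\item[(b)] If \eqref{C} holds, then $c_{\mu[n]}\to0$ for each $\mu\ne\emptyset$.
\item[(c)] If $\alpha\to0$, then $c_{(n-k,k)}\ge x_k+\beta\mathbf 1_{k=2}-o(1)$ for each $k\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider regime (A). Each $g_\mu$ is bounded, since $|\alpha^{kj}P_{k,j}(\#_k\sigma_1)|\le(\alpha^k+kx_k)^j$. Moreover $c_{\mu[n]}=g_\mu+o(1)$. This follows from Lemma~\ref{lem:regimes} if $\alpha\ge n^{-2}$. Otherwise $\Delta\le1/n$, and both sides tend to $0$ for $\mu\neq\emptyset$. If $\alpha\to0$, then
\[
g_\mu=\sum_{\nu\vdash|\mu|}\frac{\chi^\mu(\nu)}{Z_\nu}\prod_i\nu_i\,x_{\nu_i}+o(1).
\]
For $\mu=(k)$ all terms are nonnegative, and the term $\nu=(k)$ equals $x_k$. Finally $\beta=x_2\,\#_2\sigma_2/f_2^2\to0$. This proves the three assertions.

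In regime (B), (a) and (b) follow from \eqref{eq:c} and Lemma~\ref{lem:regimes}. For (c), let $\lambda=(n-k,k)$. Then $\prod_{\ell\ge3}\varphi_\lambda(\sigma_\ell)=(\alpha')^k+o(1)$. Indeed, this follows from Theorem~\ref{thm:char} along subsequences where $\alpha'\to0$, and from \eqref{eq:twosided} along those where $\alpha'$ is bounded below. For $i=1,2$, the definition of $q_{(k)}$ gives
\[
q_{(k)}(\sigma_i)=v_i+o(n^{k/2}),\qquad v_i=\sum_{a+2b=k}\frac{f_i^a\,(\#_2\sigma_i)^b}{a!\,b!}=O(n^{k/2}).
\]
Hence $c_\lambda=k!\,(\alpha'/n)^kv_1v_2+o(1)$. The main term is nonnegative, equals $x_1$ for $k=1$, and is at least $x_2+2\beta$ for $k=2$. For $k\ge3$ we have $x_k\le n\alpha^3\to0$.
\end{proof}

Property \eqref{P} does not include convergence of moments. The next lemma is the substitute.

\begin{lemma}\label{lem:tight}
Assume $H_1$ and $H_2$, and suppose that $\pi$ satisfies \eqref{P}.
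\begin{itemize}
\item[(a)] For each $k$, the variable $\max_\ell\big(\#_k\sigma_\ell\prod_{j\ne\ell}(f_j/n)^k\big)$ is tight. In particular $x_k$ is tight.
\item[(b)] For $\mu\ne\emptyset$, $c_{\mu[n]}$ is tight, and its subsequential limits in law are integrable with mean $0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Condition on $\F$, let $\ell$ attain the maximum, and put $a=\prod_{j\ne\ell}(f_j/n)$. Let $A$ be the set of points fixed by all $\sigma_j$ with $j\neq\ell$; its mean size is $na$. A given set of $i$ points lies in $A$ with probability
\[
p_i=\prod_{j\ne\ell}\frac{(f_j)_i}{(n)_i}=\frac{\E\,(|A|)_i}{(n)_i}.
\]
Thus $p_1=a$ and $p_{2k}\le p_k^2$, and Jensen's inequality gives $p_k\ge(a-k/n)_+^k$. The number of $k$-cycles of $\sigma_\ell$ contained in $A$ has mean $p_k\,\#_k\sigma_\ell$, and its variance is at most its mean. If $a^k\#_k\sigma_\ell\to\infty$, this mean tends to infinity; for $k\ge2$ we use that $a\ge n^{-1/2}$ in that case. These cycles are cycles of $\pi$, and $\#_k\pi$ is tight. This proves (a).

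(b) Tightness follows from (a) and Lemma~\ref{lem:moments}(a). By linearity, $\E(q_\mu(\pi)^2\mid\F)$ is tight too. Let $\tilde q$ be $q_\mu(\pi)$ truncated to $[-K_n,K_n]$. By \eqref{P}, if $K_n\to\infty$ slowly enough, then $\E\tilde q\to0$ and $\E\tilde q^2\le2$. So $\E(\tilde q\mid\F)$ is bounded in $L^2$ and its mean tends to $0$. It differs from $c_{\mu[n]}$ by at most $\E(q_\mu(\pi)^2\mid\F)/K_n$, which tends to $0$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
\emph{Sufficiency.} Under \eqref{C}, Lemma~\ref{lem:moments}(b) and the method of moments give \eqref{P} in the class case. The general case follows by conditioning on $\F$.

Suppose instead that a factor $\sigma$ satisfies \eqref{P}, and let $\rho$ be the product of the others. If $K_n\to\infty$ slowly enough, the law of $(\#_k\sigma)_{k\le K_n}$ is within $o(1)$, in total variation, of its law for a uniform permutation. We can therefore change the law of $\sigma$ by $o(1)$, keeping it invariant, so that these two laws coincide. After this change, for each $\mu\neq\emptyset$ and $n$ large,
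\[
\E q_\mu(\sigma\rho)=\E q_\mu(\sigma)\ \E\varphi_{\mu[n]}(\rho)=0,
\]
and \eqref{P} follows.

\emph{Necessity.} Assume \eqref{P}, and suppose first that $\alpha\to0$ in probability. By Lemma~\ref{lem:moments}(c) and Lemma~\ref{lem:tight}, every subsequential limit of $c_{(n-k,k)}$ is nonnegative with mean $0$. So $c_{(n-k,k)}\to0$ in probability, and Lemma~\ref{lem:moments}(c) gives \eqref{C}.

In general, number the factors so that the means $e_\ell=\E f_\ell/n$ are nondecreasing, and let $\eps_n=\prod_{\ell\ge2}e_\ell$. Then $\prod_{\ell\text{ odd}}e_\ell\le\prod_{\ell\text{ even}}e_\ell\le\sqrt{\eps_n}$. Since
\[
\alpha\le\prod_{\ell\text{ odd}}\frac{f_\ell}n+\prod_{\ell\text{ even}}\frac{f_\ell}n,
\]
we have $\E\alpha\le2\sqrt{\eps_n}$. Hence \eqref{C} holds along any subsequence where $\eps_n\to0$.

It remains to consider a subsequence where $\eps_n$ is bounded below. Let $\rho=\sigma_2\cdots\sigma_m$, so that $\E(\#_1\rho)/n\ge\eps_n$. We may assume that $\#_1\rho/n$ converges in law to a variable $a$, and then $\p(a>0)>0$. We now regard $\pi$ as the product of the two factors $\sigma_1$ and $\rho$. By Lemma~\ref{lem:tight}(a) and independence, each $\#_k\sigma_1$ is tight. So we may assume that $(\#_k\sigma_1)_k$ converges in law to a sequence $X$ independent of $a$. By \eqref{eq:fixedlevel},
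\[
q_\mu(\sigma_1)\,\varphi_{\mu[n]}(\rho)\xrightarrow[n\to\infty]{d}q_\mu(X)\,a^{|\mu|}.
\]
For $\mu\ne\emptyset$ the limit is integrable with mean $0$, by Lemma~\ref{lem:tight}(b). As $\E a^{|\mu|}>0$, the same is true of $q_\mu(X)$. So $X$ has the law of $\xi$, and $\sigma_1$ satisfies \eqref{P} along the subsequence.

Finally, in the class case no factor can satisfy \eqref{P}, since its number of fixed points is deterministic.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tv} and Corollary~\ref{cor:walk}}

We use the $L^2$ method of \citet{DS}, keeping the low levels apart as in \citet{T20}. In the class case, let $U$ be uniform among the permutations with the sign of $\pi$. By Fourier inversion, the law of $\pi$ has density $F=\frac12\sum_\lambda c_\lambda\chi^\lambda$ with respect to that of $U$. On the support of $U$, the terms $\lambda$ and $\lambda'$ are equal. So, for $0\le T<n/3$ and $\Gamma_T=\sum_{|\mu|\le T}g_\mu q_\mu$, orthogonality of characters gives
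\begin{equation}\label{eq:L2}
\E\big(F(U)-\Gamma_T(U)\big)^2\le2\sum_{|\mu|\le T}(c_{\mu[n]}-g_\mu)^2+\sum_{t(\lambda)>T}c_\lambda^2 .
\end{equation}
With $T=0$, \eqref{eq:zeta} and \eqref{eq:c}, this shows that
\begin{equation}\label{eq:Delta}
\Delta\to0\quad\Longrightarrow\quad D\to0 .
\end{equation}

Let $D^*$ be the distance between the two Poisson products in (iii). Their Hellinger affinity is $\exp\big(-\frac12\sum_k(\sqrt{1/k+x_k}-\sqrt{1/k})^2\big)$, and the sum in the exponent lies between $S/6$ and $S$. Hence
\begin{equation}\label{eq:hell}
1-e^{-S/12}\le D^*\le\sqrt S .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tv}(iii)]
We are in regime (A), and we pass freely to subsequences. If $\alpha<n^{-2}$, then $\Delta$ and $S$ are at most $1/n$, and both $D$ and $D^*$ tend to $0$. So assume $\alpha\ge n^{-2}$. In the first two steps we also assume $S\le K$ for a constant $K\ge1$. Then $x_k\le K$ for all $k$, and $\Delta=\alpha R(\sigma_1)\le CK$.

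\emph{Step 1.} We find $T\le n^{0.1}$ such that $\sum_{|\mu|>T}g_\mu^2$ and the right side of \eqref{eq:L2} both tend to $0$. For $1\le v\le1/(2\alpha)$, orthogonality of the $\chi^\mu$ and the bound on $P_{k,j}$ give
\begin{align*}
W(v):=\sum_\mu v^{2|\mu|}g_\mu^2=\sum_\nu\frac{(v\alpha)^{2|\nu|}Q_\nu(\sigma_1)^2}{Z_\nu}
&\le\exp\Big(\sum_k\frac{v^{2k}(\alpha^k+kx_k)^2}k\Big)\\
&\le\exp\Big(1+2\sum_kk\,v^{2k}x_k^2\Big).
\end{align*}
\begin{itemize}
\item Case 1: $f_2<n^{0.9}$. Here $x_k\le\min(K,n^{1-k/10})$, so $W(2)=O(1)$. By Lemma~\ref{lem:regimes}, $c_{\mu[n]}-g_\mu\to0$ for each $\mu$. Choose $T\to\infty$ so slowly that the first sum in \eqref{eq:L2} tends to $0$. Then $\sum_{|\mu|>T}g_\mu^2\le4^{-T}W(2)\to0$. For $t>T$, we apply Proposition~\ref{prop:rough} to $\sigma_2$ and Theorem~\ref{thm:char} to the other factors:
\[
|c_\lambda|\le\Big(C_0\,\Delta\max\big(\sqrt n/f_2,\ T^{-1/40}\big)\Big)^L .
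\]
The second sum in \eqref{eq:L2} tends to $0$ by \eqref{eq:zeta}.

\item Case 2: $f_2\ge n^{0.9}$. Take $T=n^{0.1}$ and $v=e^{1/\log n}$, and let $k_0=2\log n/\log(1/\alpha)=o(\log n)$. For $k>k_0$ we have $x_k\le n\alpha^k\le\alpha^{k/2}$. For $k\le k_0$ we have $v^{2k}\le2$ and $kx_k^2\le k_0K\min(x_k,kx_k^2)$. Thus $\sum_kkv^{2k}x_k^2\le2k_0K^2+o(1)$, and $W(v)=n^{o(1)}$. It follows that $\sum_{|\mu|>T}g_\mu^2\le v^{-2T}W(v)\to0$. By Lemma~\ref{lem:regimes}, the first sum in \eqref{eq:L2} is $O(W(v)/n)$. For $t>T$, Proposition~\ref{prop:gain} gives $|c_\lambda|\le(\Delta\alpha^\kappa)^L$, and \eqref{eq:zeta} applies again.
\end{itemize}

\emph{Step 2.} Let $Y=(Y_k)$ have independent coordinates, where $Y_k$ is the sum of independent variables with laws $\mathrm{Bin}(\#_k\sigma_1,\alpha^k)$ and $\Poi((1-\alpha^k)/k)$. This is an analogue, for cycle counts, of the approximation of \citet{JS}, in which a random set of points is left untouched and the rest is made uniform. From \eqref{eq:charlier},
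\[
\E P_{k,j}(Y_k)=\alpha^{kj}P_{k,j}(\#_k\sigma_1).
\]
The density of $Y_k$ with respect to $\xi_k$ grows at most polynomially. It is therefore square integrable and equal to its Charlier expansion. So the density of $(Y_1,\dots,Y_j)$ with respect to $(\xi_1,\dots,\xi_j)$ is $\sum_{\nu_1\le j}\alpha^{|\nu|}Q_\nu(\sigma_1)Q_\nu/Z_\nu$. Since $W(1)<\infty$, these densities converge in $L^2$ as $j\to\infty$, and $Y$ has density $\Gamma=\sum_\mu g_\mu q_\mu$ with respect to $\xi$.

The function $\Psi(y)=\min(1,(1-y)_+)$ is bounded and Lipschitz, and $\Gamma_T$ depends only on the cycles of length at most $T$. By Step 1 and Theorem~\ref{thm:AT} for $U$,
\[
D=\E\Psi(F(U))=\E\Psi(\Gamma_T(U))+o(1)=\E\Psi(\Gamma_T(\xi))+o(1)=\E\Psi(\Gamma(\xi))+o(1).
\]
The last expectation is the distance between the laws of $Y$ and $\xi$. We have $\dtv(\mathrm{Bin}(N,u),\Poi(Nu))\le u$ \citep{BH}, so the law of $Y$ is within $2\sum_k\alpha^k=o(1)$ of $\bigotimes_k\Poi(1/k+x_k)$. Hence $D=D^*+o(1)$ whenever $S$ is bounded.

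\emph{Step 3.} Suppose that $S\to\infty$, so that $D^*\to1$. Fix $K\geq1$, and append independent uniform transpositions to the product until $S\le K$ for the first time. This does not increase $D$, keeps $\sigma_1$ as the first factor, and preserves the hypotheses of (iii). Each transposition multiplies $x_k$, for $k\le n$, by $(1-2/n)^k\ge e^{-3}$. So the final value of $S$ is at least $e^{-6}K$. The bounded case and \eqref{eq:hell} give $\liminf D\ge1-\exp(-e^{-6}K/12)$ for the original product. As $K$ is arbitrary, $D\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tv}(i) and (ii)]
Consider the class case, and suppose that $\alpha+\beta+S\to0$. In regime (A), $D\to0$ by (iii) and \eqref{eq:hell}. In regime (B), $D\to0$ by Lemma~\ref{lem:regimes} and \eqref{eq:Delta}. For general factors, $D$ is at most the mean of the corresponding distance given $\F$, and (i) follows.

Conversely, suppose that $D\to0$ in the class case. Then $\pi$ satisfies \eqref{P}, so \eqref{C} holds by Theorem~\ref{thm:small}. In regime (A), (iii) and \eqref{eq:hell} give $S\to0$. In regime (B), $S\le x_1+x_2+n\alpha^3\to0$.
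\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:walk}]
Write $f$ and $h$ for $f_n$ and $h_n$. We have $x_1=n(f/n)^m$ and $\sum_{k\ge2}x_k\le n\alpha^2$. For $m=2$, $n\alpha^2=x_1=f^2/n$ and $\beta=(h/n)^2$, so (i) follows from Theorem~\ref{thm:tv}(ii).

Let $m\ge3$, and argue along subsequences. If $x_1\to\infty$, the proof of Lemma~\ref{lem:tight}(a) shows that $\#_1\pi\to\infty$ in probability, so both distances in (ii) tend to $1$. If $x_1$ is bounded, then $\alpha=(x_1/n)^{1-1/m}=O(n^{-2/3})$, and $\sum_{k\ge2}x_k\to0$. In regime (A) we apply Theorem~\ref{thm:tv}(iii). In regime (B), $x_1$ and $\beta$ tend to $0$, and so do both distances.
\end{proof}

\section{Further discussion}\label{sec:disc}

We close with some comments on the sharpness and the scope of the results.

\begin{itemize}
\item The exponent in Theorem~\ref{thm:char} is optimal for each permutation, up to $O(1/\log n)$. Let $n\ge3$ and $M(\sigma)=(\#_k\sigma)^{1/k}\ge2$, so that $n\ge2k$. Then $k\,\#_k\sigma-1=Q_{(k)}(\sigma)$ is a signed sum of the $k$ values $q_\mu(\sigma)$, where $\mu\vdash k$ is a hook. One of them has modulus at least $(M(\sigma)/2)^k$. The corresponding character has $1<\chi(1)\le n^k$, so
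\[
|\chi(\sigma)|\ge\chi(1)^{\log(M(\sigma)/2)/\log n}.
\]
One cannot take $C=1$. For a fixed-point-free involution and $\lambda=(n-2,2)$, we have $\chi^\lambda(\sigma)=n/2=M(\sigma)^2$, whereas $L<2$.

\item The conditions in Theorems~\ref{thm:small} and~\ref{thm:tv} differ, even for two classes. Let $k\to\infty$ with $k=o(\log n)$ and $k\mid n$. Take one factor with all cycles of length $k$, and another with $\lfloor n(k/n)^{1/k}\rfloor$ fixed points. Then \eqref{C} holds but $x_{n,k}\to1$. So \eqref{P} holds while $D_n\not\to0$.

\item They coincide if $\p(\alpha_n\le n^{-\eps})\to1$ for some $\eps>0$, because on that event $S_n\le\sum_{k\le2/\eps}x_{n,k}+1/n$. As a consequence, \emph{for identically distributed factors, \eqref{P} is equivalent to $D_n\to0$}. To see this, let $u_n$ be the probability that the product of $\lfloor m/2\rfloor$ given ratios $f_\ell/n$ is at least $n^{-1/4}$. Splitting the factors into at most three blocks of at most that size gives $\p(x_{n,1}\ge n^{1/4})\ge u_n^3$. Under \eqref{P}, Lemma~\ref{lem:tight}(a) then forces $u_n\to0$. Using two disjoint blocks, we get $\p(\alpha_n\ge n^{-1/4})\le2u_n\to0$, and Theorems~\ref{thm:small} and~\ref{thm:tv}(i) give $D_n\to0$. The converse follows from Theorem~\ref{thm:AT} with prescribed sign.

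\item The product of a uniform permutation and the identity shows that the second alternative in Theorem~\ref{thm:small} is needed. It also shows that Theorem~\ref{thm:tv}(ii) does not extend to all invariant laws.

\item As observed by \citet{KM}, $H_2$ may be dropped for one factor when only the cycle type of the product matters. Conjugating that factor by an independent uniform permutation does not change the law of this cycle type.

\item For classes, Theorem~\ref{thm:tv} always decides whether $D_n\to0$. It does not give the value of a nonzero limit when $\alpha_n$ stays bounded below, or when two factors have $O(\sqrt n)$ fixed points. For a single class, the only case where we do not determine the asymptotic value of $D_n$ is $m=2$ with $f_n=O(\sqrt n)$ and $f_n^2+h_n$ of order $n$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem[Arratia and Tavar\'e(1992)]{AT}
R.~Arratia and S.~Tavar\'e. The cycle structure of random permutations. \emph{Ann. Probab.} 20, 1992.

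\bibitem[Barbour and Hall(1984)]{BH}
A.~D. Barbour and P.~Hall. On the rate of Poisson convergence. \emph{Math. Proc. Cambridge Philos. Soc.} 95, 1984.

\bibitem[Berestycki and \c{S}eng\"ul(2019)]{BS}
N.~Berestycki and B.~\c{S}eng\"ul. Cutoff for conjugacy-invariant random walks on the permutation group. \emph{Probab. Theory Related Fields} 173, 2019.

\bibitem[Budzinski et~al.(2019)]{BCP}
T.~Budzinski, N.~Curien and B.~Petri. Universality for random surfaces in unconstrained genus. \emph{Electron. J. Combin.} 26(4), 2019.

\bibitem[Chmutov and Pittel(2016)]{CP}
S.~Chmutov and B.~Pittel. On a surface formed by randomly gluing together polygonal discs. \emph{Adv. in Appl. Math.} 73, 2016.

\bibitem[Diaconis and Shahshahani(1981)]{DS}
P.~Diaconis and M.~Shahshahani. Generating a random permutation with random transpositions. \emph{Z. Wahrsch. Verw. Gebiete} 57, 1981.

\bibitem[F\'eray and \'Sniady(2011)]{FS}
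V.~F\'eray and P.~\'Sniady. Asymptotics of characters of symmetric groups related to Stanley character formula. \emph{Ann. of Math.} 173, 2011.

\bibitem[Garsia and Goupil(2009)]{GG}
A.~M. Garsia and A.~Goupil. Character polynomials, their $q$-analogs and the Kronecker product. \emph{Electron. J. Combin.} 16(2), 2009.

\bibitem[Jain and Sawhney(2024)]{JS}
V.~Jain and M.~Sawhney. Hitting time mixing for the random transposition walk. Preprint, 2024.

\bibitem[Kammoun and Ma\"ida(2020)]{KM}
M.~S. Kammoun and M.~Ma\"ida. A product of invariant random permutations has the same small cycle structure as uniform. \emph{Electron. Commun. Probab.} 25, 2020. arXiv:1910.04031.

\bibitem[Kammoun and Ma\"ida(2022)]{KM2}
M.~S. Kammoun and M.~Ma\"ida. Small cycle structure for words in conjugation invariant random permutations. arXiv:2204.04759, 2022.

\bibitem[Larsen and Shalev(2008)]{LS}
M.~Larsen and A.~Shalev. Characters of symmetric groups: sharp bounds and applications. \emph{Invent. Math.} 174, 2008.

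\bibitem[Macdonald(1995)]{Mac}
I.~G. Macdonald. \emph{Symmetric Functions and Hall Polynomials}. Second edition, Oxford University Press, 1995.

\bibitem[Morales et~al.(2018)]{MPP}
A.~H. Morales, I.~Pak and G.~Panova. Hook formulas for skew shapes I. $q$-analogues and bijections. \emph{J. Combin. Theory Ser. A} 154, 2018.

\bibitem[Nestoridi and Olesker-Taylor(2022)]{NO}
E.~Nestoridi and S.~Olesker-Taylor. Limit profiles for reversible Markov chains. \emph{Probab. Theory Related Fields} 182, 2022.

\bibitem[Olesker-Taylor et~al.(2025)]{OTT}
S.~Olesker-Taylor, L.~Teyssier and P.~Th\'evenin. Sharp character bounds and cutoff for symmetric groups. arXiv:2503.12735, 2025.

\bibitem[Teyssier(2020)]{T20}
L.~Teyssier. Limit profile for random transpositions. \emph{Ann. Probab.} 48, 2020.

\bibitem[Teyssier(2025)]{T25}
L.~Teyssier. Bounds on skew dimensions and characters of symmetric groups via thick hook decompositions. arXiv:2508.06770, 2025.

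\bibitem[Teyssier(2026)]{T26}
L.~Teyssier. Cutoff profiles for conjugacy invariant random walks on symmetric groups. arXiv:2605.28770, 2026.

\bibitem[Teyssier and Th\'evenin(2024)]{TT}
L.~Teyssier and P.~Th\'evenin. Characters of symmetric groups: sharp bounds on virtual degrees and the Witten zeta function. arXiv:2411.04347, 2024.

\bibitem[Vershik and Kerov(1981)]{VK}
A.~M. Vershik and S.~V. Kerov. Asymptotic theory of characters of the symmetric group. \emph{Funct. Anal. Appl.} 15, 1981.

\end{thebibliography}
\end{document}
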